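\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\angles}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fc}{\mathfrak c}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[An almost $1/t$ bound for 2d DKG]{An almost $1/t$ lower bound on the radius of spatial analyticity for the Dirac-Klein-Gordon equations in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

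\begin{document}

\begin{abstract}
We show that for arbitrarily large analytic data, the radius of spatial analyticity of the solution of the two-dimensional Dirac-Klein-Gordon equations satisfies $\sigma(t)\ge c\,t^{-1}(\log t)^{-8}$ as $t\to\infty$. This improves Selberg's exponential lower bound, and it holds for all values of the masses, including a massless meson field. The main tool is a long-time null form estimate for the Dirac equation with an arbitrary bounded real scalar potential. It is derived from a normal form and the flux of charge through null planes and light cones.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns large analytic solutions of the Dirac-Klein-Gordon (DKG) system on $\R^{1+2}$,
\begin{equation}\label{DKG}
\left\{
\begin{alignedat}{2}
(-i\partial_t-i\alpha\cdot\nabla+M\beta)\psi&=\phi\beta\psi,&\qquad \psi(0)&=\psi_0,\\
(\partial_t^2-\Delta+m^2)\phi&=\psi^*\beta\psi,&\qquad (\phi,\partial_t\phi)(0)&=(\phi_0,\phi_1).
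\end{alignedat}
\right.
\end{equation}
The spinor $\psi$ is $\C^2$-valued, $\psi^*$ is its conjugate transpose, and the meson field $\phi$ is real. The masses are $M\in\R$ and $m\ge0$, and
\[
\alpha^1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\alpha^2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The energy has no sign, but the charge $\norm{\psi(t)}_{L^2}^2$ is conserved. Using this and the null structure found by D'Ancona, Foschi and Selberg (see \cite{DFS}), Gr\"unrock and Pecher \cite{GP} proved that data in $H^s\times H^{s+1/2}\times H^{s-1/2}$, $s\ge0$, give rise to a global solution which is continuous in that space.

Suppose now that the data extend holomorphically to a complex strip. One then asks how fast the width $\sigma(t)$ of the strip of analyticity can shrink, a question that goes back to Kato and Masuda \cite{KM}. The width is measured by the norms
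\[
\norm{f}_{G^{\sigma,s}}=\norm{e^{\sigma(\abs{\xi_1}+\abs{\xi_2})}\angles{\xi}^s\widehat f(\xi)}_{L^2_\xi},
\]
where $\widehat f$ is the unitary Fourier transform. Functions in $G^{\sigma,s}$ extend holomorphically to $\{x+iy:\abs{y_1},\abs{y_2}<\sigma\}$.

For general semilinear symmetric hyperbolic systems, Cappiello, D'Ancona and Nicola \cite{CDN} bounded $\sigma(t)$ from below in terms of the $L^\infty$ norm of the solution. For DKG in one dimension, Selberg and Tesfahun \cite{ST} obtained $\sigma(t)\ge ct^{-4}$. The work closest to ours is that of Selberg \cite{S}, who proved $\sigma(t)\ge\sigma_0e^{-At}$ for \eqref{DKG} with $m>0$. We prove the following.

\begin{theorem}\label{Main}
Let $M\in\R$, $m\ge0$ and $\sigma_0>0$, and let $(\psi,\phi)$ be the global smooth solution of \eqref{DKG} with data
\[
(\psi_0,\phi_0,\phi_1)\in G^{\sigma_0,0}(\R^2;\C^2)\times G^{\sigma_0,1/2}(\R^2;\R)\times G^{\sigma_0,-1/2}(\R^2;\R).
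\]
There is $c>0$, depending only on $M$, $m$, $\sigma_0$ and the norm of the data, such that for every $T>0$ and
\[
\sigma(T)=\frac{c}{(1+T)\log^8(2+T)}
\]
we have
\[
(\psi,\phi,\partial_t\phi)\in C\bigl([-T,T];G^{\sigma(T),0}\times G^{\sigma(T),1/2}\times G^{\sigma(T),-1/2}\bigr)
\]
and
\begin{equation}\label{MainBound}
\sup_{\abs t\le T}\norm{\psi(t)}_{G^{\sigma(T),0}}\le4\norm{\psi_0}_{G^{\sigma_0,0}}.
\end{equation}
\end{theorem}

In particular, \eqref{MainBound} gives $\norm{\psi(t)}_{H^s}=O\bigl((t\log^8t)^s\bigr)$ as $t\to\infty$, for every $s\ge0$.

The rate $1/t$ is the one suggested by Lorentz invariance. An interaction which takes place on the unit scale in its rest frame has, after a boost by a factor $N$, frequency $N$ and duration $N$. One therefore expects nonlinear effects at frequency $1/\sigma$ to become significant at times of order $1/\sigma$. This is only a heuristic. We do not prove that some solution attains the rate $1/t$, and we do not know whether the logarithm can be removed.

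The proofs in \cite{S,ST} iterate a local result. We work instead on the whole interval $[0,T]$, and the argument has three parts.
\begin{itemize}
\item[(i)] The flux of charge through hyperboloids bounds the part of $\phi$ with frequencies below $1/\sigma$ pointwise, up to a logarithm. We move this part to the linear side of the Dirac equation, as a real potential $V$.
\item[(ii)] The complex translates $\psi(t,x+iy)$, $\abs y\sim\sigma$, solve the Dirac equation with potential $V$ up to an error. In the error, the frequency $N$ part of the meson field carries a factor $\min(1,\sigma N)$.
\item[(iii)] Apart from this factor and logarithms, the effect of that part over a time $T$ is at most $T/N+(T/N)^{1/2}$.
\end{itemize}
The new ingredient, Theorem \ref{Trilinear}, is behind (iii). It says that the trilinear null form estimate for free spinors survives, up to a logarithm, in the presence of any real potential with $\abs V\le1$, for times as long as $N$. Treating $V$ as a perturbation would reach only times of order one.

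Several of our tools are borrowed. Complex translates were compared with the real solution in \cite{ST}. The use of charge flux for pointwise bounds is classical in one dimension \cite{D}. Lemma \ref{NullFrame} is a form of Tataru's null frame estimate \cite{T}, which was applied to Dirac equations in \cite{BH,BC}. Three-dimensional estimates of this type based on balance laws appear in \cite[Lemmas 2.3 and 2.4]{DZ} and \cite{L}. We also use step functions in the manner of the $U^2$ spaces \cite{HHK}, the normal form method \cite{Sh}, a variant of the improved Strichartz estimate of Klainerman and Tataru \cite{KT}, and the Cauchy-Schwarz method for free bilinear estimates \cite{FK}. We prove all of these estimates in the form in which we need them.

Section \ref{Reform} derives the equations for the complex translates. Section \ref{MainProof} deduces Theorem \ref{Main} from a pointwise estimate and a cubic estimate. The function spaces are set up in Section \ref{Spaces}, and Section \ref{Multi} contains the null form estimate. The cubic and pointwise estimates are proved in Sections \ref{CubicProof} and \ref{PointProof}.

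\section{Reformulation of the system}\label{Reform}

We write $D=-i\nabla$, $\angles{D}_m=(m^2-\Delta)^{1/2}$ and $\cD=\partial_t+\alpha\cdot\nabla$. A norm $\norm{\cdot}$ without subscript is that of $L^2(\R^2)$. The spectrum of a function is the support of its spatial Fourier transform. For a unit vector $\omega$ let $\omega^\perp=(-\omega_2,\omega_1)$ and $\Pi_\omega=\frac12(1+\omega\cdot\alpha)$. Then $\Pi_{\pm\omega}$ are complementary orthogonal projections, and
\begin{equation}\label{Null}
\Pi_\omega\beta=\beta\Pi_{-\omega},\qquad \beta=\beta\Pi_{-\omega}+\Pi_{-\omega}\beta,\qquad
(\omega\cdot\alpha)(\omega^\perp\cdot\alpha)=i\beta.
\end{equation}

The letters $B,K,N,\mu$ denote dyadic numbers $1,2,4,\dots$. Fix a smooth even function $\chi\colon\R\to[0,1]$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put $\chi_1=\chi$ and $\chi_N(r)=\chi(r/N)-\chi(2r/N)$ for $N\ge2$. Let $P_N=\chi_N(\abs D)$, $P_{\le N}=\chi(\abs D/N)$ and $P_{\ge N}=\sum_{K\ge N}P_K$.

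If $\phi^{\rm hom}$ is the free Klein-Gordon wave with data $(\phi_0,\phi_1)$, then \eqref{DKG} reads
\[
\cD\psi=i(\phi-M)\beta\psi,\qquad \phi=\phi^{\rm hom}+\cG(\psi^*\beta\psi),
\]
where
\[
\cG F(t)=\int_0^t\frac{\sin((t-s)\angles D_m)}{\angles D_m}F(s)\,ds.
\]
Let $0<\sigma<\sigma_0$. The data belong to $E_\sigma=G^{\sigma,2}\times G^{\sigma,2}\times G^{\sigma,1}$. Since $G^{\sigma,2}$ is an algebra, Picard iteration gives a maximal solution in $C([0,T^*_\sigma);E_\sigma)$. It agrees with the smooth solution, by uniqueness in $H^2\times H^2\times H^1$. By the linear estimate for $\phi$, if $T_\sigma^*<\infty$ then $\norm{\psi(t)}_{G^{\sigma,2}}$ is unbounded on $[0,T_\sigma^*)$.

For $y\in\{-\sigma,\sigma\}^2$ put $f_y=e^{-y\cdot D}f$. Then $(fg)_y=f_yg_y$, $(\overline f)_y=\overline{f_{-y}}$ and
\begin{equation}\label{Corners}
\max_y\norm{f_y}_{H^s}\le\norm f_{G^{\sigma,s}}\le2\max_y\norm{f_y}_{H^s}.
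\end{equation}
Assume that $1/\sigma$ is dyadic, and define
\begin{equation}\label{Vdef}
V=P_{\le1/\sigma}\phi-M,\qquad a_y(\xi)=1-e^{y\cdot\xi}\chi(\sigma\abs\xi).
\end{equation}
Then $V$ is real and $\phi_y-M-V=a_y(D)\phi_y$. Hence on $[0,T_\sigma^*)$
\begin{equation}\label{Complex}
(\cD-iV\beta)\psi_y=i\bigl(a_y(D)\phi_y\bigr)\beta\psi_y,\qquad
\phi_y=\phi_y^{\rm hom}+\cG(\psi_{-y}^*\beta\psi_y).
\end{equation}
The symbol $a_y$ is one of four fixed smooth functions of $\sigma\xi$. Each vanishes at the origin and equals $1$ outside a ball. Therefore $\abs{a_y(\xi)}\lesssim\sigma\abs\xi$, and
\begin{equation}\label{Kernel}
a_y(D)P_Nf=k_N*P_Nf,\qquad \norm{k_N}_{L^1(\R^2)}\lesssim\min(1,\sigma N).
\end{equation}

\section{Proof of the main theorem}\label{MainProof}

We state two estimates and deduce Theorem \ref{Main} from them. The first, proved in Section \ref{PointProof}, controls the potential \eqref{Vdef}.

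\begin{theorem}\label{Pointwise}
For the solution in Theorem \ref{Main} and all $N\ge1$ and $T>0$,
\[
\norm{P_{\le N}\cG(\psi^*\beta\psi)}_{L^\infty([0,T]\times\R^2)}\le C\norm{\psi_0}^2\log(N(2+T)),
\]
where $C$ is an absolute constant.
\end{theorem}

For real $V\in C([0,T];L^\infty)$, let $S_V(t)$ be the unitary propagator of $\cD-iV\beta$ from time $0$ to time $t$, and let
\[
\mathcal I_VF(t)=S_V(t)\int_0^tS_V(s)^{-1}F(s)\,ds.
\]
In Section \ref{Spaces} we define a norm $X_V(T)$ with the following properties. If $F\in C([0,T];L^2)$ and $\psi=S_V(t)\psi(0)+\mathcal I_VF$, then
\begin{equation}\label{Xprop}
\norm\psi_{L^\infty_tL^2_x}\le\norm\psi_{X_V(T)}\le\norm{\psi(0)}+CT\norm F_{L^\infty_tL^2_x},
\end{equation}
and $T'\mapsto\norm\psi_{X_V(T')}$ is continuous on $(0,T]$. The second estimate is proved in Section \ref{CubicProof}.

\begin{theorem}\label{Cubic}
Suppose that $\abs V\le B$, $0\le m\le B$, $N\ge2B$ and $\norm k_{L^1(\R^2)}\le1$. Given spinors $\psi_1,\psi_2,\psi_3$, set $\Phi=k*P_N\cG(\psi_2^*\beta\psi_1)$. Then for all $T>0$,
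\[
\norm{\mathcal I_V(\Phi\beta\psi_3)}_{X_V(T)}
\le C\log^4(N(2+T))\left(\frac{BT}N+\Bigl(\frac TN\Bigr)^{1/2}\right)\prod_{j=1}^3\norm{\psi_j}_{X_V(T)},
\]
where $C$ is an absolute constant.
\end{theorem}

\subsection{Proof of Theorem \ref{Main}}

Here constants may depend on $M$, $m$, $\sigma_0$ and the norm of the data. Since $(\overline\psi,\phi)(-t,-x_1,x_2)$ also solves the system, we consider only $t\ge0$. We may assume that $a_0:=\norm{\psi_0}_{G^{\sigma_0,0}}>0$.

Let $\sigma\le\sigma_0/2$ be small, with $1/\sigma$ dyadic, and set
\[
\ell=\log(1/\sigma),\qquad T_\sigma=c_1\sigma^{-1}\ell^{-8}.
\]
We claim that if $c_1\in(0,1)$ is a small enough constant, then
\begin{equation}\label{Claim}
T^*_\sigma>T_\sigma\qquad\text{and}\qquad\sup_{0\le t\le T_\sigma}\norm{\psi(t)}_{G^{\sigma,0}}\le4a_0.
\end{equation}
This implies the theorem. Indeed, given $T$, take $\sigma\in[\sigma(T),2\sigma(T))$. Then $\ell\lesssim\log(1/c)\log(2+T)$, so $T_\sigma\ge T$ if $c$ is small enough.

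To prove \eqref{Claim}, let $T\le T_\sigma$ and $T<T_\sigma^*$.

\subsubsection{Step 1: The potential and the low frequencies}

We have
\[
\abs{\widehat{\phi^{\rm hom}}(t,\xi)}\le\abs{\widehat{\phi_0}(\xi)}+\min(t,\abs\xi^{-1})\abs{\widehat{\phi_1}(\xi)},
\]
and by Cauchy-Schwarz the right side has $L^1_\xi$ norm $O(\log^{1/2}(2+t))$. Together with Theorem \ref{Pointwise}, this gives $\abs{P_{\le N}\phi}\lesssim\ell$ on $[0,1/\sigma]\times\R^2$ for all $N\le1/\sigma$. So we can fix $B\sim\ell$ with $\abs V\le B$ and $m\le B$. As $\sigma$ is small, $2B\le1/\sigma$. Now write
\[
a_y(D)\phi_y=W_y+\sum_{N\ge2B}k_N*P_N\cG(\psi_{-y}^*\beta\psi_y),
\]
where the series converges in $C([0,T];H^2)$ and
\[
W_y=(e^{-y\cdot D}-1)P_{\le B}\phi+a_y(D)P_{\ge2B}\phi_y^{\rm hom}.
\]
The first term of $W_y$ is $O(\sigma B\ell)$, because $(e^{-y\cdot D}-1)P_{\le2B}$ has a kernel of $L^1$ norm $O(\sigma B)$. The second is $O(\sigma)$, because $\abs{a_y(\xi)}\lesssim\sigma\abs\xi$ and $\sigma\le\sigma_0/2$. Thus
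\begin{equation}\label{Wbound}
T\norm{W_y}_{L^\infty}\lesssim\sigma T\ell^2\lesssim c_1.
\end{equation}
In the same way, all spatial derivatives of $V$ and $W_y$ are bounded independently of $T$.

\subsubsection{Step 2: The $L^2$ bound}

Since $T\le1/\sigma$,
\begin{multline}\label{Nsum}
\sum_{N\ge2B}\min(1,\sigma N)\log^4(N(2+T))\left(\frac{BT}N+\Bigl(\frac TN\Bigr)^{1/2}\right)\\
\lesssim\ell^5\sigma BT+\ell^4(\sigma T)^{1/2}\lesssim c_1^{1/2}.
\end{multline}
For $j=0,1,2$, let $Z_j(T)$ be the maximum of $\norm{\partial\psi_y}_{X_V(T)}$ over $y\in\{-\sigma,\sigma\}^2$ and over the spatial derivatives $\partial$ of order $j$. These numbers are finite by \eqref{Xprop}. Apply \eqref{Xprop} and Theorem \ref{Cubic} to \eqref{Complex}. By \eqref{Kernel}, \eqref{Wbound} and \eqref{Nsum},
\[
Z_0\le a_0+\varepsilon(Z_0+Z_0^3),\qquad\varepsilon=Cc_1^{1/2}.
\]
Choose $c_1$ so that $\varepsilon(1+12a_0^2)\le1/4$. The function $Z_0$ is continuous and $\limsup_{T\to0}Z_0(T)\le a_0$, so $Z_0(T)\le2a_0$.

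\subsubsection{Step 3: Continuation}

Differentiate \eqref{Complex} $j$ times, first for $j=1$ and then for $j=2$. The terms in which all the derivatives fall on a single spinor contribute at most $\varepsilon(1+3Z_0^2)Z_j\le Z_j/4$. By the same estimates, the remaining terms are bounded in terms of $Z_0,\dots,Z_{j-1}$ and the derivatives of $V$ and $W_y$. Hence $Z_1$ and $Z_2$ are bounded independently of $T$. By \eqref{Corners}, so is $\norm{\psi(T)}_{G^{\sigma,2}}$. It follows that $T^*_\sigma>T_\sigma$, and Step 2 with \eqref{Corners} gives the bound in \eqref{Claim}. \qed

\section{Function spaces}\label{Spaces}

From now on all implicit constants are absolute.

\subsection{Atoms}

Let $J=[t_J,t_J+T]$. A \emph{scale} is a number $R=2^{-j}T$ with $j\ge0$ an integer. Let $\cP_R$ be the partition of $J$ into intervals $I=[t_I,t_I+R)$, and write $[t]_R=t_I$ for $t\in I$. A \emph{step function} of scale $R$ is a sum $\sum_{I\in\cP_R}1_I(t)g_I$ with $g_I\in L^2$. Its \emph{size} is $(\sum_I\norm{g_I}^2)^{1/2}$.

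\begin{definition}
For $g\in C(J;L^2)$ set
\[
v_R(g)=\Bigl(\sum_{I\in\cP_R}\norm{g(t_I+R)-g(t_I)}^2\Bigr)^{1/2},\qquad
\norm g_{Y(J)}=\norm{g(t_J)}+\sum_Rv_R(g).
\]
We define $\norm\psi_{X_V(T)}=\norm{S_V(t)^{-1}\psi(t)}_{Y([0,T])}$.
\end{definition}

This is an analogue, for the flow with potential, of the Besov type Bourgain norms used in \cite{GP,S}. Clearly
\begin{equation}\label{Crude}
v_R(g)\le(RT)^{1/2}\norm{\partial_tg}_{L^\infty_tL^2_x}.
\end{equation}
We also have the uniformly convergent expansion
\begin{equation}\label{Expansion}
g(t)=g(t_J)+\sum_{R<T}\bigl(g([t]_R)-g([t]_{2R})\bigr),
\end{equation}
in which the term indexed by $R$ is a step function of scale $R$ and size at most $v_R(g)$. These two facts give \eqref{Xprop}. The continuity in $T'$ stated there follows from \eqref{Crude}, since for $g\in C^1$ the map $T'\mapsto g(T'\,\cdot)$ is continuous into $C^1([0,1];L^2)$.

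A \emph{$V$-atom} is a function $S_V(t)g(t)$, where $g$ is a spinor-valued step function of size at most $1$. A \emph{wave atom} of frequency $N\ge2$ is a function $e^{\pm it\angles D_m}g(t)$, where $g$ is a scalar step function of size at most $1$ with spectrum in $N/2\le\abs\xi\le2N$. By \eqref{Expansion}, $\psi$ is a linear combination of $V$-atoms whose coefficients have $\ell^1$ norm at most $\norm\psi_{X_V(T)}$. The restriction of an atom to an interval of any $\cP_R$ is an atom on that interval.

\subsection{The flux norm}

\begin{definition}
Let $F$ be a spinor field on $J\times\R^2$. Then $\norm F_{\cF(J)}$ is the least $a\ge\norm F_{L^\infty_tL^2_x}$ such that
\[
\int_J\int\vartheta(t-h(x))\abs{\Pi_{-\nabla h(x)}F(t,x)}^2\,dx\,dt\le a^2\norm\vartheta_{L^1(\R)}
\]
for all $\vartheta\ge0$ and all $h$ of the form $x\cdot\omega$, $\abs\omega=1$, or $\pm\abs{x-x_0}$.
\end{definition}

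This norm is invariant under spatial translations. Hence convolution in $x$ with a finite measure is bounded on $\cF(J)$, and so is multiplication by a bounded scalar function.

\begin{lemma}\label{Flux}
Every $V$-atom $\psi$ satisfies $\norm\psi_{\cF(J)}\le1$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may take $\vartheta\in C_c^\infty$. Let $\Theta(s)=\int_{-\infty}^s\vartheta$. On each interval $I$ of the atom, $\cD\psi=iV\beta\psi$ with $V$ real. Thus $\partial_t\abs\psi^2+\nabla\cdot(\psi^*\alpha\psi)=0$ in distributions, and
\[
\frac d{dt}\int\Theta(t-h)\abs\psi^2\,dx=2\int\vartheta(t-h)\abs{\Pi_{-\nabla h}\psi}^2\,dx.
\]
Integrate over $I$, use $0\le\Theta\le\norm\vartheta_{L^1}$, and sum over $I$.
\end{proof}

We need two consequences of a flux bound. Fix $N\ge2$ and a sign, and set $\omega=\omega(\xi)=\pm\xi/\abs\xi$. By a \emph{wave} we mean a function $U$, scalar or matrix-valued, with spectrum in $N/2\le\abs\xi\le2N$ and
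\[
\widehat U(t,\xi)=e^{-it\omega\cdot\xi}\widehat U(0,\xi).
\]
Its norm $\norm U$ does not depend on $t$.

\begin{lemma}\label{NullFrame}
Let $U$ be a matrix-valued wave on whose spectrum $\omega$ lies in an arc of length $\delta$. If $\widehat U=\widehat U\Pi_{-\omega}$, then
\[
\norm{UF}_{L^2(J\times\R^2)}\lesssim(N\delta)^{1/2}\norm U\norm F_{\cF(J)}.
\]
If $\widehat U=\Pi_{-\omega}\widehat U$, the same bound holds for $F^*U$.
\end{lemma}

\begin{proof}
Polar coordinates give $U=\int U_\omega(t-x\cdot\omega)\,d\omega$, where the integral is over the arc and $\int\norm{U_\omega}_{L^2(\R)}^2d\omega\lesssim N\norm U^2$. In the first case $U_\omega=U_\omega\Pi_{-\omega}$. Minkowski's inequality and the flux bound with $\vartheta=\abs{U_\omega}^2$ then give
\[
\norm{UF}_{L^2(J\times\R^2)}\le\norm F_{\cF(J)}\int\norm{U_\omega}_{L^2(\R)}\,d\omega,
\]
and Cauchy-Schwarz finishes the proof. In the second case use $U_\omega=\Pi_{-\omega}U_\omega$.
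\end{proof}

The next lemma says that a Duhamel term cannot concentrate on thin rectangles.

\begin{lemma}\label{NonConc}
Let $0\le t_1-t_0\le L$ and
\begin{equation}\label{wdef}
w=i\int_{t_0}^{t_1}e^{-i(t_1-t)\alpha\cdot D}\beta F(t)\,dt,\qquad\norm F_{\cF([t_0,t_1])}\le1.
\end{equation}
Let $\abs e=1$ and $\mu\le2K$. Suppose that $\abs\eta\ge K/4$ and $\abs{\eta\cdot e^\perp}\lesssim(\mu/K)\abs\eta$ on the spectrum of the spinor $g$. Then
\[
\Abs{\int g^*w\,dx}\lesssim(L/K)^{1/2}\norm{(1+K\abs{x\cdot e}+\mu\abs{x\cdot e^\perp})^2g},
\]
and the same holds with any translate of the weight.
\end{lemma}

\begin{proof}
The last assertion follows from translation invariance. Normalize the weighted norm to be $1$, and let $\partial_{\rm rad}=\abs\eta^{-1}\eta\cdot\nabla_\eta$. The hypotheses give
\begin{equation}\label{Four}
\norm{\widehat g}+\mu\norm{\nabla\widehat g}+\mu^2\norm{\nabla^2\widehat g}+K\norm{\partial_{\rm rad}\widehat g}\lesssim1.
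\end{equation}
This bound is stable under smooth multipliers which are homogeneous of degree zero. After splitting $g$ into four pieces, and replacing $e$ by $-e$ if necessary, we may therefore assume that for some sign $\epsilon$,
\[
\widehat g=\Pi_v\widehat g\quad\text{and}\quad\abs{v-e}\lesssim\mu/K\ \text{ on the spectrum of $g$},\qquad v=\epsilon\eta/\abs\eta.
\]
Put $r_0=K/\mu^2$ and $\varphi(\eta)=r_0(\epsilon\abs\eta-e\cdot\eta)$. On the spectrum of $g$,
\[
\abs{\nabla\varphi}=r_0\abs{v-e}\lesssim\mu^{-1},\qquad\abs{\nabla^2\varphi}\lesssim\mu^{-2},\qquad\abs{\partial_{\rm rad}\varphi}=r_0(1-v\cdot e)\lesssim K^{-1}.
\]
Hence $\widehat G=e^{-i\varphi}\widehat g$ also satisfies \eqref{Four}. With $r=t_1-t+r_0\in[r_0,r_0+L]$ we have
\[
(e^{i(t_1-t)\alpha\cdot D}g)(x+r_0e)=H(r,x),\qquad H(r)=e^{i\epsilon r\abs D}G.
\]
The Fourier transforms of $(r^2-\abs x^2)H$ and $(r+\alpha\cdot x)H$ are, respectively,
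\[
e^{i\epsilon r\abs\eta}\bigl(\Delta+2i\epsilon r\partial_{\rm rad}+i\epsilon r\abs\eta^{-1}\bigr)\widehat G
\qquad\text{and}\qquad ie^{i\epsilon r\abs\eta}\alpha\cdot\nabla\widehat G.
\]
For the second we used $(1-\alpha\cdot v)\widehat G=0$. Their norms are $O(r/K)$ and $O(1/\mu)$. Writing $n=x/\abs x$, we deduce that
\[
\norm{(1+K\abs{r-\abs x})H(r)}\lesssim1,\qquad\norm{\Pi_nH(r)}\lesssim(\mu r)^{-1}.
\]
Let $F'(t,x)=F(t,x+r_0e)$. By \eqref{Null}, $\abs{H^*\beta F'}\le\abs H\abs{\Pi_nF'}+\abs{\Pi_nH}\abs{F'}$. The flux bound with $h=-\abs x$ gives
\[
\iint(1+K\abs{r-\abs x})^{-2}\abs{\Pi_nF'}^2\,dx\,dt\lesssim K^{-1}.
\]
Therefore
\[
\Abs{\int g^*w\,dx}\le\iint\abs{H^*\beta F'}\,dx\,dt\lesssim(L/K)^{1/2}+\mu^{-1}\log(1+L/r_0).
\]
The last term is at most $\mu^{-1}(L/r_0)^{1/2}=(L/K)^{1/2}$.
\end{proof}

\section{Multilinear space-time estimates}\label{Multi}

This section is devoted to the following null form estimate. No derivative of $V$ enters the bound.

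\begin{theorem}\label{Trilinear}
Let $N\ge2$, $\abs V\le1$ and $0\le m\le1$, and let $J$ be an interval of length $T\le N$. If $\psi_1,\psi_2$ are $V$-atoms on $J$ and $u$ is a wave atom of frequency $N$ on $J$, then
\[
\Abs{\int_J\int u\,\psi_2^*\beta\psi_1\,dx\,dt}\lesssim(NT)^{1/4}\log N.
\]
\end{theorem}

\subsection{Reductions}

We may assume that $m=0$. Indeed, on functions of frequency $N$ the unitary operator $E(t)=e^{\pm it(\angles D_m-\abs D)}$ is Lipschitz in $t$ with constant $O(1/N)$. If $g$ is a step function of scale $R$ and size at most $1$, then
\[
E(t)g(t)=E([t]_R)g(t)+\sum_{R'<R}\bigl(E([t]_{R'})-E([t]_{2R'})\bigr)g(t).
\]
The term indexed by $R'$ is a step function of size $\lesssim(R'/N)(R/R')^{1/2}\le(R'/R)^{1/2}$, and these sizes are summable. So from now on $u$ is a wave on each of its intervals.

Next, write
\[
\psi_2^*\beta\psi_1=\sum_K(P_{\ge K}\psi_2)^*\beta P_K\psi_1+\sum_K(P_K\psi_2)^*\beta P_{\ge2K}\psi_1.
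\]
Complex conjugation interchanges the two spinors and maps wave atoms to wave atoms. It is therefore enough to consider $(P_{\ge K'}\psi_2)^*\beta P_K\psi_1$ with $K'\in\{K,2K\}$. For a matrix-valued symbol $A$ define, at a fixed time,
\[
\Lambda[A](u,\psi_1,\psi_2)=\frac1{2\pi}\iint\widehat u(\xi)\,\widehat{\psi_2}(\xi+\eta)^*A(\xi,\eta)\widehat{\psi_1}(\eta)\,d\xi\,d\eta.
\]
Fix $K$ and $K'$, and set
\[
\zeta(\xi,\eta)=\chi_K(\abs\eta)\sum_{K''\ge K'}\chi_{K''}(\abs{\xi+\eta}),\qquad K_*=\min(K,N),\qquad\gamma=(K_*/K)^{1/4}.
\]
Since $\sum_K\gamma\lesssim\log N$, Theorem \ref{Trilinear} follows from
\begin{equation}\label{Goal}
\Abs{\int_J\Lambda[\zeta\beta](u,\psi_1,\psi_2)\,dt}\lesssim\gamma(NT)^{1/4}.
\end{equation}
Note that $T^{1/2}\le(NT)^{1/4}$.

\subsection{Localized estimates}

With $\omega=\omega(\xi)$, introduce coordinates $n,p,q$ by
\[
\xi=n\omega,\qquad\eta=p\omega+q\omega^\perp.
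\]
For $1\le\mu\le2K$, let $\cS_\mu$ be the class of symbols $A$ which are supported in $\operatorname{supp}\zeta\cap\{\abs q\le2\mu\}$ and satisfy
\[
\abs{\partial_p^j\partial_q^kA}\le C_{jk}K^{-j}\mu^{-k},
\]
with fixed, sufficiently large constants $C_{jk}$. In the variable $\xi$ we require only measurability.

\begin{lemma}\label{Local}
Let $A\in\cS_\mu$ and let $u$ be a scalar wave with $\norm u=1$.
\begin{itemize}
\item[(a)] $\abs{\Lambda[A](u,\psi_1,\psi_2)}\lesssim(K\mu)^{1/2}\norm{\psi_1}\norm{\psi_2}$.
\item[(b)] If $K\ge2$ and $w$ is as in \eqref{wdef}, then
\[
\abs{\Lambda[A](u,w,\psi)}+\abs{\Lambda[A](u,\psi,w)}\lesssim(L\mu)^{1/2}\norm\psi.
\]
\item[(c)] If the times $t_i\in J$ are $R$-separated, then
\[
\sum_i\sup_{\norm{\psi_1}=\norm{\psi_2}=1}\abs{\Lambda[A](u(t_i),\psi_1,\psi_2)}^2\lesssim K_*\mu+K_*R^{-1}(NT)^{1/2}.
\]
\item[(d)] If $A=A\Pi_{-\omega}$, then for every interval $I$,
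\[
\int_I\abs{\Lambda[A](u,\psi_1,\psi_2)}\,dt\lesssim\mu^{1/2}\norm{\psi_1}_{\cF(I)}\norm{\psi_2}_{L^2(I\times\R^2)}.
\]
If $A=\Pi_{-\omega}A$, the same holds with $\psi_1$ and $\psi_2$ interchanged on the right.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Decomposition into arcs.} Partition the circle into arcs $\kappa$ of length $\sim\mu/K$. If $e$ is the midpoint of $\kappa$, put
\begin{gather*}
\angles z_\kappa=1+K\abs{z\cdot e}+\mu\abs{z\cdot e^\perp},\qquad\rho_\kappa(z)=c_0K\mu\angles z_\kappa^{-3},\\
\cR_\kappa=\{\eta:\abs{\eta\cdot e}\le CK,\ \abs{\eta\cdot e^\perp}\le C\mu\},
\end{gather*}
where $c_0$ is chosen so that $\int\rho_\kappa=1$ and $C$ is large. Replacing $e$ by any $\omega\in\kappa$ changes these objects only by constant factors. So for $\omega(\xi)\in\kappa$ the function $A(\xi,\cdot)$ is supported in $\cR_\kappa$, and
\[
A(\xi,\eta)=\int e^{-iz\cdot\eta}b(\xi,z)\rho_\kappa(z)\,dz,\qquad\abs{b(\xi,z)}\lesssim1.
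\]
Let $u_\kappa$ be the part of $u$ with $\omega(\xi)\in\kappa$, and let $U_{\kappa,z}=b(D,z)u_\kappa$. This is a matrix-valued wave. Its Fourier transform inherits from $A$ either of the conditions in (d).

Let $\widetilde P=1-\chi(4\abs D/K)$ if $K\ge2$, and $\widetilde P=1$ if $K=1$. Let $Q_\kappa$ be a smooth multiplier adapted to $2\cR_\kappa$ and equal to $1$ on $\cR_\kappa$. Both operators are convolutions with measures of bounded mass. With $\psi_{1,\kappa}=Q_\kappa\widetilde P\psi_1$ we have
\begin{equation}\label{Rep}
\Lambda[A]=\sum_\kappa\int\rho_\kappa(z)\int(\widetilde P\psi_2)(x)^*\,U_{\kappa,z}(x)\,\psi_{1,\kappa}(x-z)\,dx\,dz
\end{equation}
and
\begin{equation}\label{Bern}
\sum_\kappa\norm{\psi_{1,\kappa}}^2\lesssim\norm{\psi_1}^2,\qquad\abs{\psi_{1,\kappa}}\lesssim\rho_\kappa*\abs{\psi_{1,\kappa}}.
\end{equation}

\emph{Decomposition into cells.} Split each $\kappa$ into arcs $\nu$ of length $\sim\delta:=\mu/\max(K,N)$, and split $[N/2,2N]$ into intervals of length $\sim K_*$. A cell $\fc$ is the set of $\xi$ with $\omega(\xi)$ in a given $\nu$ and $\abs\xi$ in a given interval. A subscript $\nu$ or $\fc$ denotes the corresponding sharp Fourier restriction.

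The sets $\fc+2\cR_\kappa$, where $\kappa$ is the arc belonging to $\fc$, have bounded overlap on the support of the symbol of $\widetilde P$. To see this, let $\eta'=\xi+\eta$ lie in that support, with $\xi\in\fc$ and $\eta\in2\cR_\kappa$. Then $\abs{\eta'}\gtrsim\max(K,N)$, unless $K=1$ and $N\lesssim1$, in which case there are only $O(1)$ cells. Moreover $\abs{\eta'\cdot\omega(\xi)^\perp}\lesssim\mu$ and $\abs{\abs{\eta'}-\abs\xi}\lesssim K$. So $\eta'$ determines $\fc$ up to $O(1)$ choices. Consequently \eqref{Rep} gives
\begin{equation}\label{Cells}
\abs{\Lambda[A]}\lesssim\norm{\psi_2}\Bigl(\sum_\fc\int\rho_\kappa(z)\norm{U_{\fc,z}\,\psi_{1,\kappa}(\cdot-z)}^2\,dz\Bigr)^{1/2},\qquad\norm{U_{\fc,z}}\lesssim\norm{u_\fc}.
\end{equation}

\emph{Proof of (a).} Use $\norm{\psi_{1,\kappa}}_{L^\infty}\lesssim(K\mu)^{1/2}\norm{\psi_1}$ in \eqref{Cells}.

\emph{Proof of (b).} Apply Lemma \ref{NonConc} to translates of the kernel of $Q_\kappa\widetilde P$, whose weighted norm is $O((K\mu)^{1/2})$. This gives $\norm{Q_\kappa\widetilde Pw}_{L^\infty}\lesssim(L\mu)^{1/2}$, and the bound for $\Lambda[A](u,w,\psi)$ follows from \eqref{Cells}.

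For the other term we use \eqref{Rep}. Fix $\kappa$ and $z$, and write $U=U_{\kappa,z}$ and $f=\psi_{1,\kappa}(\cdot-z)$. Let $x_j$ run over the lattice generated by $e/K$ and $e^\perp/\mu$. By Poisson summation there is a partition of unity $\sum_j\theta(x-x_j)=1$, where $\theta$ is a fixed Schwartz function of $(Kx\cdot e,\mu x\cdot e^\perp)$ with spectrum in $\cR_\kappa$. Put $g_j=\widetilde P(\theta(\cdot-x_j)Uf)$.

On the spectrum of $g_j$ we have $\abs{\eta'}\ge K/4$. Hence $N\lesssim\abs{\eta'}$ and $\abs{\eta'\cdot e^\perp}\lesssim N\mu/K+\mu\lesssim(\mu/K)\abs{\eta'}$. Also, $\widetilde P$ is bounded on $L^2$ with the weight $\angles{x-x_j}_\kappa^2$. So Lemma \ref{NonConc} gives
\[
\sum_j\Abs{\int w^*g_j\,dx}\lesssim(L/K)^{1/2}\sum_j\norm{\angles{x-x_j}_\kappa^{-2}U}\,\norm{\angles{x-x_j}_\kappa^{-2}f}_{L^\infty}.
\]
By \eqref{Bern}, $\abs f^2\lesssim\rho_\kappa*\abs f^2$. The square of the last factor is therefore $\lesssim(\rho_\kappa*\abs f^2)(x_j)$, and the sum of this over $j$ is $\lesssim K\mu\norm f^2$. By Cauchy-Schwarz the right side is $\lesssim(L\mu)^{1/2}\norm{u_\kappa}\norm{\psi_{1,\kappa}}$. Now sum over $\kappa$.

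\emph{Proof of (c).} Let $k_\fc(t,x)=\int_\fc e^{i\xi\cdot(x-t\omega)}\,d\xi$. We claim that
\begin{equation}\label{Disp}
\abs{k_\fc(t,x)}\lesssim\min\bigl(K_*\mu,\ K_*(N/\abs t)^{1/2}\bigr).
\end{equation}
The first bound holds because $\fc$ has area $\sim NK_*\delta\le K_*\mu$. For the second, use polar coordinates. If $\abs x\ge\abs t/2$, the angular integral is $O((N\abs t)^{-1/2})$ by van der Corput's lemma, which suffices. If $\abs x<\abs t/2$, the radial integral is $\lesssim N\min(K_*,1/\abs t)\le N(K_*/\abs t)^{1/2}$. This suffices because $\delta\lesssim K_*/N\le(K_*/N)^{1/2}$.

By \eqref{Disp}, a $TT^*$ argument and Schur's test,
\[
\sum_i\norm{U_{\fc,z}(t_i)}_{L^\infty}^2\lesssim\Bigl(K_*\mu+K_*\sum_{1\le j\le T/R}\Bigl(\frac N{jR}\Bigr)^{1/2}\Bigr)\norm{u_\fc}^2.
\]
Inserting this in \eqref{Cells} gives (c).

\emph{Proof of (d).} Since $N\delta\le\mu$, the first assertion follows from \eqref{Cells}, Cauchy-Schwarz in $t$ and Lemma \ref{NullFrame}.

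For the second, let $H=\widetilde P\psi_2$ and let $v$ be a column of $U_{\kappa,z}$. By \eqref{Rep} and \eqref{Bern} it is enough to show that
\begin{equation}\label{Averaged}
\norm{\rho_\kappa*\abs{H^*v}}_{L^2(I\times\R^2)}^2\lesssim\mu\norm v^2\norm H_{\cF(I)}^2.
\end{equation}
At a fixed time, and for any positive measure $\lambda$ on $\R^2$ with bounded density,
\[
\Bigl(\int\abs{H^*v}\,d\lambda\Bigr)^2\le2\iint\abs{H(x)^*v(x')}^2\,d\lambda(x)\,d\lambda(x').
\]
Indeed, choose an orthonormal basis of $\C^2$ which diagonalizes $\int vv^*\,d\lambda$. In this basis the double integral equals $\sum_{i=1}^2\norm{H_i}_{L^2(\lambda)}^2\norm{v_i}_{L^2(\lambda)}^2$, and the inequality follows from Cauchy-Schwarz.

Apply this with $d\lambda=\rho_\kappa(x_0-x)\,dx$ and integrate in $x_0$. We have $\rho_\kappa*\rho_\kappa\lesssim\rho_\kappa\lesssim\widetilde\rho$ for a probability density $\widetilde\rho$ with spectrum in $\cR_\kappa$. One obtains $\widetilde\rho$ by convolving $\rho_\kappa$ with a nonnegative, suitably rescaled Schwartz function with such spectrum. Thus
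\[
\norm{\rho_\kappa*\abs{H^*v}}^2\lesssim\iint\widetilde\rho(z')\Bigl|\sum_{\nu\subset\kappa}H(x)^*v_\nu(x-z')\Bigr|^2\,dz'\,dx.
\]
In the $z'$ integral, the terms $\nu$ and $\nu'$ are orthogonal unless they contain frequencies $\xi,\xi'$ with $\xi-\xi'\in\cR_\kappa$. That forces $\abs{\xi'\cdot\omega(\xi)^\perp}\lesssim\mu$, which leaves $O(1)$ choices of $\nu'$ for each $\nu$. (If $K\ge N$, then $\kappa$ contains only $O(1)$ arcs.) So the left side of \eqref{Averaged} is
\[
\lesssim\sum_\nu\int\widetilde\rho(z')\norm{H^*v_\nu(\cdot-z')}_{L^2(I\times\R^2)}^2\,dz',
\]
and Lemma \ref{NullFrame} gives \eqref{Averaged}.
\end{proof}

We also need an estimate for free spinors.

\begin{lemma}\label{Free}
Let $K\ge2$ and $\cD f_1=\cD f_2=0$. Let $u=\sum_{I\in\cP_R}1_Iu_I$, where the $u_I$ are scalar waves. Then
\[
\Abs{\int\Lambda[\zeta\beta](u,f_1,f_2)\,dt}\lesssim\gamma(K_*R)^{1/4}\Bigl(\sum_I\norm{u_I}^2\Bigr)^{1/2}\norm{f_1}\norm{f_2}.
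\]
\end{lemma}

\begin{proof}
If $h=\sum_ja_j1_{[j,j+1)}$, then $\abs{\widehat h(\tau)}\lesssim\angles\tau^{-1}\abs{\sum_ja_je^{-ij\tau}}$, so $\int\abs\tau^{1/2}\abs{\widehat h}^2\,d\tau\lesssim\sum\abs{a_j}^2$. By scaling, the space-time Fourier transform $\widetilde u$ of $u$ satisfies
\begin{equation}\label{Quarter}
\iint\bigl|\abs\tau-\abs\xi\bigr|^{1/2}\abs{\widetilde u(\tau,\xi)}^2\,d\tau\,d\xi\lesssim R^{1/2}\sum_I\norm{u_I}^2.
\end{equation}
Write $\eta_1=\eta$ and $\eta_2=\xi+\eta$. We may assume that $\widehat{f_j}(\eta_j)$ lies in the range of $\Pi_{v_j}$, where $v_j=\epsilon_j\eta_j/\abs{\eta_j}$ and $\epsilon_j$ is a sign. We may also assume that $f_1$ has spectrum in a square $Q$ of side $K_*$. Indeed, if $K\le N$ only $O(1)$ squares occur. If $K>N$, we can localize $f_2$ to a fixed dilate of $Q$ and sum over $Q$ by Cauchy-Schwarz.

The matrix $\Pi_{v_2}\beta\Pi_{v_1}$ has norm $\frac12\abs{v_1-v_2}$. Put $\tau=\epsilon_1\abs{\eta_1}-\epsilon_2\abs{\eta_2}$. By Cauchy-Schwarz, the integral is
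\[
\lesssim\norm{f_1}\norm{f_2}\Bigl(\iint_{\eta\in Q}\zeta^2\abs{v_1-v_2}^2\abs{\widetilde u(\tau,\xi)}^2\,d\eta\,d\xi\Bigr)^{1/2}.
\]
We have $\nabla_\eta\tau=v_1-v_2$ and $\abs{\tau^2-\abs\xi^2}=\abs{\eta_1}\abs{\eta_2}\abs{v_1-v_2}^2$. On the support of $\zeta$ we have $\abs{\eta_1}\sim K$ and $\abs\tau+\abs\xi\lesssim\abs{\eta_2}$. Hence
\[
\abs{v_1-v_2}\lesssim K^{-1/2}\bigl|\abs\tau-\abs\xi\bigr|^{1/2}.
\]
For fixed $\xi$, almost every nonempty level set of $\tau$ is an ellipse or a branch of a hyperbola, so its length in $Q$ is $O(K_*)$. By the coarea formula, the double integral is at most $CK_*K^{-1/2}$ times the left side of \eqref{Quarter}. Since $K_*K^{-1/2}R^{1/2}=\gamma^2(K_*R)^{1/2}$, the lemma follows.
\end{proof}

\subsection{The normal form}

Suppose that on some time interval $u$ is a wave and $\cD\psi_j=i\beta F_j$. Then
\begin{equation}\label{NF}
\frac d{dt}\Lambda[A](u,\psi_1,\psi_2)=\Lambda[\cL A](u,\psi_1,\psi_2)+\cE[A],
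\end{equation}
where
\begin{align*}
\cL A&=i\bigl(p[\omega\cdot\alpha,A]+n(\omega\cdot\alpha-1)A+q[\omega^\perp\cdot\alpha,A]\bigr),\\
\cE[A]&=i\Lambda[A\beta](u,F_1,\psi_2)-i\Lambda[\beta A](u,\psi_1,F_2).
\end{align*}
From \eqref{Null} we obtain the key identity
\begin{equation}\label{Key}
\cL\Pi_\omega=q\beta,
\end{equation}
and also
\begin{equation}\label{Key2}
\begin{aligned}
\cL(\Pi_\omega\beta)&=2ip\,\Pi_\omega\beta+iq[\omega^\perp\cdot\alpha,\Pi_\omega\beta],\\
\cL(\Pi_{-\omega}\beta)&=-2i(p+n)\Pi_{-\omega}\beta+iq[\omega^\perp\cdot\alpha,\Pi_{-\omega}\beta].
\end{aligned}
\end{equation}
By \eqref{Key}, for any dyadic $\mu_0\ge1$,
\begin{equation}\label{A1}
\zeta\beta=\zeta\chi(q/\mu_0)\beta+\cL A_1,\qquad A_1=\sum_{\mu_0<\mu\le2K}\zeta\,\frac{\chi_\mu(q)}q\,\Pi_\omega.
\end{equation}
The term of $A_1$ indexed by $\mu$ lies in $\mu^{-1}\cS_\mu$. Since $\Pi_\omega\beta=\beta\Pi_{-\omega}$ and $\beta\Pi_\omega=\Pi_{-\omega}\beta$, the error $\cE[A_1]$ involves only the components $\Pi_{-\omega}F_j$. These are the components controlled by the flux, and Lemma \ref{Local}(d) applies to both terms of $\cE[A_1]$.

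If $\mu_0\le K/8$, then $\abs p\ge K/4$ and $\abs{p+n}\ge K/4$ on the support of $\zeta\chi(q/\mu_0)$. In that case we put
\[
A_2=\zeta\chi(q/\mu_0)\Bigl(\frac{\Pi_\omega\beta}{2ip}-\frac{\Pi_{-\omega}\beta}{2i(p+n)}\Bigr),
\]
and \eqref{Key2} gives
\begin{equation}\label{A2}
\zeta\chi(q/\mu_0)\beta=\cL A_2+A_3,\qquad A_2\in K^{-1}\cS_{\mu_0},\quad A_3\in\mu_0K^{-1}\cS_{\mu_0}.
\end{equation}

\subsection{Proof of Theorem \ref{Trilinear}}

We prove \eqref{Goal}. Let $R_0,R_1,R_2$ be the scales of the atoms $u,\psi_1,\psi_2$, and let $R$ be the smallest of them. We will integrate \eqref{NF} over each $I\in\cP_R$. Values at the endpoints of $I$ are understood as limits from inside $I$.

We will do this for the atoms and also for certain parts of them. Call a pair $(\psi_1,\psi_2)$ \emph{admissible} if $\cD\psi_j=i\beta F_j$ on each $I\in\cP_R$ and the following hold.
\begin{itemize}
\item[(H1)] $\norm{\psi_j}_{L^\infty_tL^2_x}\lesssim1$, and $\norm{F_j}_{\cF(I_0)}\lesssim1$ for every $I_0\in\cP_{R_0}$.
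\item[(H2)] $\sum_{I\in\cP_R}a_I^2\lesssim1$, where $a_I=\sup_{t\in I}\norm{u(t)}\prod_{j=1}^2(\norm{\psi_j(t)}+\norm{F_j(t)})$.
\end{itemize}
The atoms form an admissible pair with $F_j=V\psi_j$. Here (H1) is Lemma \ref{Flux}, and (H2) holds because one of the three atoms has scale $R$. If $R=R_0$, then (H2) follows from (H1).

For an admissible pair, Lemma \ref{Local}(d) and (a) give, respectively,
\begin{align}
\int_J\abs{\cE[A_1]}\,dt&\lesssim\sum_{\mu>\mu_0}\mu^{-1/2}\sum_{I_0\in\cP_{R_0}}R_0^{1/2}\norm{u(t_{I_0})}\lesssim\mu_0^{-1/2}T^{1/2},\label{E1}\\
\int_J\abs{\cE[A_2]}\,dt&\lesssim(\mu_0/K)^{1/2}\sum_{I\in\cP_R}Ra_I\lesssim(\mu_0R/K)^{1/2}T^{1/2}.\label{E2}
\end{align}
The boundary terms are controlled by
\[
\cM_\mu=\sup_{A\in\cS_\mu}\ \sup_{0\le s\le R}\ \sum_{I\in\cP_R}\abs{\Lambda[A](u,\psi_1,\psi_2)(t_I+s)}.
\]

\subsubsection{The case $K=1$ or $K<4R$}

Here $\gamma\sim1$. By \eqref{Null}, a symbol in $\cS_1$ which is a scalar function times $\beta$ is the sum of two symbols covered by Lemma \ref{Local}(d). By Lemma \ref{Flux} and the summation in \eqref{E1}, it contributes $O(T^{1/2})$ to \eqref{Goal}. This settles the case $K=1$, where $\zeta\beta\in\cS_1$.

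If $2\le K<4R$, use \eqref{A1} with $\mu_0=1$. The symbol $\zeta\chi(q)\beta$ is of the kind just treated, and the error is bounded by \eqref{E1}. By Lemma \ref{Local}(a), the boundary terms are
\[
\lesssim\sum_\mu\mu^{-1}\cM_\mu\lesssim K^{1/2}\sum_Ia_I\lesssim(KT/R)^{1/2}\lesssim T^{1/2}.
\]

\subsubsection{Reduction to boundary terms}

From now on $K\ge2$ and $K\ge4R$, so that $R\le K_*$. We claim that every admissible pair satisfies
\begin{equation}\label{Reduced}
\Abs{\int_J\Lambda[\zeta\beta](u,\psi_1,\psi_2)\,dt}\lesssim\gamma T^{1/2}+\sum_{1\le\mu\le2K}c_\mu\cM_\mu,
\end{equation}
with coefficients $c_\mu\ge0$ such that
\begin{equation}\label{Coeff}
\sum_\mu c_\mu\lesssim(R/K)^{1/2},\qquad\sum_\mu c_\mu\mu^{1/2}\lesssim(R/K)^{1/4}.
\end{equation}

Choose $\mu_0$ with $\mu_0\le(K/R)^{1/2}<2\mu_0$. If $\mu_0>K/8$, then $RK<64$. Since $\zeta\beta\in\cS_K$, the integral is at most $R\cM_K$, and the single coefficient $c_K=R$ satisfies \eqref{Coeff}.

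If $\mu_0\le K/8$, then $\zeta\beta=\cL(A_1+A_2)+A_3$ by \eqref{A1} and \eqref{A2}, and we apply \eqref{NF}. Both \eqref{E1} and \eqref{E2} are $\lesssim(R/K)^{1/4}T^{1/2}\le\gamma T^{1/2}$. The boundary terms and the integral of $\Lambda[A_3]$ are
\[
\lesssim\sum_{\mu_0<\mu\le2K}\mu^{-1}\cM_\mu+\frac{1+R\mu_0}K\cM_{\mu_0}\lesssim\sum_{\mu_0\le\mu\le2K}\mu^{-1}\cM_\mu.
\]
These coefficients also satisfy \eqref{Coeff}, and the claim follows.

\subsubsection{The case $R<R_0$}

Now one of the spinor atoms has scale $R$. Their norms are constant on each $I\in\cP_R$, and $\sum_I\norm{\psi_1(t_I)}^2\norm{\psi_2(t_I)}^2\le1$. Apply Cauchy-Schwarz, and then Lemma \ref{Local}(c) on each interval of $\cP_{R_0}$. This gives
\[
\cM_\mu\lesssim(K_*\mu)^{1/2}+(K_*/R)^{1/2}(NT)^{1/4}.
\]
By \eqref{Coeff},
\[
\sum_\mu c_\mu\cM_\mu\lesssim\gamma(K_*R)^{1/4}+\gamma^2(NT)^{1/4}\lesssim\gamma(NT)^{1/4},
\]
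and \eqref{Goal} follows from \eqref{Reduced}.

\subsubsection{The case $R=R_0$}

Let $L$ be the largest scale with
\[
L\le\min\bigl((K_*R)^{1/2},R_1,R_2\bigr).
\]
Then $L\ge R$. On each $J'\in\cP_L$ write $\psi_j=f_j+w_j$, where $\cD f_j=0$ and $f_j(t_{J'})=\psi_j(t_{J'})$. At every time, $w_j$ has the form \eqref{wdef} with $F=V\psi_j$. The trilinear form splits into the contributions of the pairs $(w_1,\psi_2)$, $(f_1,w_2)$ and $(f_1,f_2)$.

The first two pairs are admissible, with forcing terms $V\psi_j$ or $0$. For both of them, Lemma \ref{Local}(b) gives
\[
\cM_\mu\lesssim(L\mu)^{1/2}\sum_I\norm{u(t_I)}\le(L\mu)^{1/2}(T/R)^{1/2}.
\]
Hence
\[
\sum_\mu c_\mu\cM_\mu\lesssim(R/K)^{1/4}(K_*R)^{1/4}(T/R)^{1/2}=\gamma T^{1/2},
\]
and by \eqref{Reduced} their contribution is $O(\gamma T^{1/2})$.

For the third pair, apply Lemma \ref{Free} on each $J'$ and sum by Cauchy-Schwarz. The result is
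\[
\lesssim\gamma(K_*R)^{1/4}\Bigl(\sum_{J'\in\cP_L}\norm{\psi_1(t_{J'})}^2\norm{\psi_2(t_{J'})}^2\Bigr)^{1/2}.
\]
If $L\in\{R_1,R_2\}$, the sum is at most $1$, and we get $O(\gamma(NT)^{1/4})$. Otherwise $L>\frac12(K_*R)^{1/2}$. The sum is then at most $T/L$, and we get $O(\gamma T^{1/2})$. This proves \eqref{Goal}, and hence Theorem \ref{Trilinear}. \qed

\section{The cubic estimate}\label{CubicProof}

Theorem \ref{Trilinear} handles interactions which are separated in time by at most about $N$. For larger separations we use the concentration of the Klein-Gordon kernel near the light cone.

\begin{lemma}\label{FarKernel}
Let $0\le m\le1$ and $2\le N\le T$, and let $G_N(t,\cdot)$ be the kernel of $P_N\angles D_m^{-1}\sin(t\angles D_m)$. There is $\vartheta\ge0$ with $\norm\vartheta_{L^1(\R)}\lesssim N^{-1}\log(2+T)$ such that
\[
\abs{G_N(t,x)}\le\vartheta(t-\abs x)\qquad\text{for }N/2\le t\le T.
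\]
\end{lemma}

\begin{proof}
Put $r=\abs x$ and $d=N\abs{t-r}$. If $r\le t/10$, the phase is non-stationary, because the group speed is at least $1/\sqrt2$. Thus $\abs{G_N}\lesssim N(Nt)^{-3}\lesssim(1+d)^{-2}$.

Let $r>t/10$. By the asymptotics of the Bessel function $J_0$, the kernel is a sum of terms
\[
(N/r)^{1/2}\int_{1/2}^2e^{i(t\sqrt{N^2\lambda^2+m^2}\pm Nr\lambda)}a(\lambda)\,d\lambda
\]
and their conjugates. Here $a$ is supported in $[1/2,2]$ and has uniformly bounded derivatives. For the plus sign, integration by parts gives $O((1+d)^{-2})$. For the minus sign, the phase is
\[
N(t-r)\lambda+b\,g(\lambda),\qquad b=tm^2/N,\quad g(\lambda)=\bigl(\lambda+\sqrt{\lambda^2+m^2/N^2}\bigr)^{-1},
\]
where $g$ has bounded derivatives and $g''\sim1$. If $d\ge C(1+b)$, integration by parts again gives $O((1+d)^{-2})$. Otherwise $d\lesssim1+b\lesssim t/N\le T$, and van der Corput's lemma gives the bound
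\[
(N/t)^{1/2}(1+b)^{-1/2}\lesssim(1+b)^{-1}\lesssim(1+d)^{-1}.
\]
So we may take $\vartheta(s)=C(1+N\abs s)^{-2}+C(1+N\abs s)^{-1}1_{N\abs s\le CT}$.
\end{proof}

\subsection{Proof of Theorem \ref{Cubic}}

Replace $\psi_j$ and $V$ by $B^{-1}\psi_j(t/B,x/B)$ and $B^{-1}V(t/B,x/B)$. This preserves the $X_V$ norms and changes $(m,N,T)$ to $(m/B,N/B,BT)$. The left side of the estimate is $B^{-1}$ times its rescaled version. So we may assume that $B=1$. Set
\[
\ell=\log(N(2+T)),\qquad\Gamma=T/N+(T/N)^{1/2}.
\]

Let $g(t)=\int_0^tS_V(s)^{-1}\Phi\beta\psi_3\,ds$. Bernstein's inequality gives
\[
\norm\Phi_{L^\infty}\lesssim NT\norm{\psi_1}_{L^\infty_tL^2_x}\norm{\psi_2}_{L^\infty_tL^2_x}.
\]
By \eqref{Crude}, $g\in Y([0,T])$ therefore depends continuously on the $\psi_j\in L^\infty_tL^2_x$. By \eqref{Expansion}, we may then assume that $\psi_1,\psi_2,\psi_3$ are $V$-atoms. We will show that for every $V$-atom $\psi_4$,
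\begin{equation}\label{Quad}
\Abs{\int_0^T\int\Phi\,\psi_4^*\beta\psi_3\,dx\,dt}\lesssim\ell^3\Gamma.
\end{equation}
By duality, this means that $v_R(g)\lesssim\ell^3\Gamma$ for every scale $R$. On the other hand, \eqref{Crude} gives
\[
v_R(g)\lesssim(R/T)^{1/2}NT^2\le(R/T)^{1/2}(NT)^{3/2}\Gamma.
\]
Summing the smaller of the two bounds over $R$ yields $\norm g_{Y([0,T])}\lesssim\ell^4\Gamma$, as required.

It remains to prove \eqref{Quad}. Let $T_0$ be the largest scale with $T_0\le N$. For $J\in\cP_{T_0}$, let $J^-$ be the preceding interval, which is empty for the first $J$. For $t\in J$ write $\Phi=\Phi^{\rm near}+\Phi^{\rm far}$, where $\Phi^{\rm near}$ comes from the times $s\in J^-\cup J$ in the integral defining $\cG$.

\subsubsection{The near part}

For $t\in J$,
\begin{gather*}
\Phi^{\rm near}(t)=\sum_\pm\pm e^{\pm it\angles D_m}(2i\angles D_m)^{-1}k*g_\pm(t),\\
g_\pm(t)=\int_{(J^-\cup J)\cap[0,t]}e^{\mp is\angles D_m}P_N(\psi_2^*\beta\psi_1)(s)\,ds.
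\end{gather*}
By duality and Theorem \ref{Trilinear} on $J^-$ and on $J$, both $\norm{g_\pm(t_J)}$ and $v_R(g_\pm)$ are $\lesssim\ell(NT_0)^{1/4}$. By Bernstein's inequality and \eqref{Crude}, also $v_R(g_\pm)\lesssim(R/T_0)^{1/2}NT_0$. Hence $\norm{g_\pm}_{Y(J)}\lesssim\ell^2(NT_0)^{1/4}$.

So on $J$ the function $\Phi^{\rm near}$ is a combination of wave atoms whose coefficients have $\ell^1$ norm $\lesssim N^{-1}\ell^2(NT_0)^{1/4}$. Apply Theorem \ref{Trilinear} once more and sum over $J$. The contribution to \eqref{Quad} is
\[
\lesssim\frac T{T_0}\,\ell^3\Bigl(\frac{T_0}N\Bigr)^{1/2}\lesssim\ell^3\Gamma,
\]
since either $T_0=T$ or $N/2<T_0\le N$.

\subsubsection{The far part}

This part occurs only if $T>N$, and it involves only $t-s\ge T_0>N/2$. We use nothing about the $\psi_j$ except their flux bounds, which are translation invariant. We may therefore drop the convolution with $k$. By Lemma \ref{FarKernel}, it suffices to estimate
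\[
\iiiint\vartheta(t-s-\abs{x-x'})\,\abs{\psi_4^*\beta\psi_3}(t,x)\,\abs{\psi_2^*\beta\psi_1}(s,x')\,dx\,dx'\,ds\,dt
\]
over $s,t\in[0,T]$. Use \eqref{Null} with $\omega=(x-x')/\abs{x-x'}$. The product of the two null forms is bounded by a constant times
\[
\sum_{i=1,2}\ \sum_{j=3,4}\Bigl(\abs{\psi_i(s,x')}^2\abs{\Pi_{-\omega}\psi_j(t,x)}^2+\abs{\Pi_{-\omega}\psi_i(s,x')}^2\abs{\psi_j(t,x)}^2\Bigr).
\]
In the first term integrate first over $(t,x)$, with $h(x)=\abs{x-x'}$. In the second integrate first over $(s,x')$, with $h(x')=-\abs{x-x'}$. In both cases $\nabla h=\omega$, so Lemma \ref{Flux} bounds the inner integral by $\norm\vartheta_{L^1}$. The remaining integration gives a factor $T$. The total is $\lesssim\ell T/N$, and \eqref{Quad} follows. \qed

\section{The pointwise bound on the meson field}\label{PointProof}

We finally prove Theorem \ref{Pointwise}. The operator $\cG$ is space-time convolution with
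\[
G(t,x)=\frac{\cos(ms)}{2\pi s}\,1_{\abs x<t},\qquad s=(t^2-\abs x^2)^{1/2}.
\]
Let $\varepsilon=N^{-2}(2+T)^{-1}$, and split $G=G_1+G_2$ according to whether $s\le\varepsilon$ or $s>\varepsilon$. We have $\norm{G_1(t)}_{L^1}\le\varepsilon$. By conservation of charge, $\abs{P_{\le N}(\psi^*\beta\psi)}\lesssim N^2\norm{\psi_0}^2$. So $G_1$ contributes $O(\norm{\psi_0}^2)$.

To treat $G_2$, fix $(t_0,x_0)$ with $t_0\le T$. For $0\le t\le t_0$ put
\[
s=\bigl((t_0-t)^2-\abs{x-x_0}^2\bigr)_+^{1/2},\qquad\Theta=\log\max(1,s/\varepsilon).
\]
Where $s>0$, the Hermitian matrices $(x-x_0)\cdot\alpha\pm s\beta$ have square $(t_0-t)^2$. Hence
\[
\psi^*\bigl(t_0-t+(x-x_0)\cdot\alpha\bigr)\psi\ge s\abs{\psi^*\beta\psi}.
\]
The function $\Theta$ is Lipschitz, so the local conservation of charge gives
\[
-\frac d{dt}\int\Theta\abs\psi^2\,dx=\int_{s>\varepsilon}\frac{\psi^*\bigl(t_0-t+(x-x_0)\cdot\alpha\bigr)\psi}{s^2}\,dx\ge\int_{s>\varepsilon}\frac{\abs{\psi^*\beta\psi}}s\,dx.
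\]
Integrating over $[0,t_0]$, we find that the contribution of $G_2$ to $\cG(\psi^*\beta\psi)(t_0,x_0)$ is at most $\norm{\psi_0}^2\log\max(1,T/\varepsilon)$ in absolute value. Since $P_{\le N}$ is bounded on $L^\infty$, the theorem follows. \qed

\end{document}
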